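# Ramsey Pruning Beyond Ackermann: Tight Bounds for Strict NP on Bounded Treedepth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Model checking for Strict NP (SNP) was recently shown to be fixed-parameter tractable w.r.t. the length $k$ of the sentence and the treedepth $h$ of the input, but no explicit bound on the parameter dependence was known. We determine its rate of growth. Let $A_2,A_3,\dots$ be the functions at levels $\omega,\omega^\omega,\dots$ of the fast-growing hierarchy, so that $A_2$ is the Ackermann function. We obtain three results:

1. A kernel of size $A_h(p(h+k))$, where $p$ is primitive recursive, and a linear-time algorithm with the same parameter dependence. The proof runs the Ramsey pruning technique for linear layouts along a descending sequence of ordinals.
2. A matching lower bound for every $h\ge2$, with no complexity assumption. In particular, no fixed-parameter algorithm for the problem has a primitive recursive dependence, even on star forests.
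3. A single SNP sentence whose minimal counterexamples, as a function of the treedepth, outgrow every function that is provably total in Peano arithmetic. We also show that Peano arithmetic cannot prove the fixed-parameter tractability of the problem.

## 1 Introduction

A sentence of *Strict NP* (SNP) has the form $\varphi=\exists R_1\cdots\exists R_a\,\forall x_1\cdots\forall x_b\,\psi$, where the $R_i$ are relations of any arity and $\psi$ is quantifier-free [10, 18]. SNP Model Checking asks whether a given finite relational structure satisfies a given sentence of this form. Since the $R_i$ can describe a linear order, SNP expresses many layout and width problems, such as having stack number, queue number or twin-width at most a given constant.

Every SNP property is closed under induced substructures. It is hence determined by its *obstructions*: the structures that violate $\varphi$ while all their proper induced substructures satisfy it. Structures of bounded treedepth are well-quasi-ordered [7, 8], and so only finitely many obstructions have treedepth at most $h$. We let $\operatorname{obs}(h,k)$ be the largest number of elements in such an obstruction, over all sentences of length at most $k$. Finiteness alone gives a non-uniform algorithm and no bound on its running time.

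Effective results came from Ramsey theory. Depian, Fink, Ganian and Surianarayanan [6] introduced *Ramsey pruning* to compute stack and queue layouts parameterized by vertex integrity. They find a small homogeneous part of a hypothetical solution, discard the rest, and build a solution for an arbitrarily large instance from that part. Depian, Ganian, Greilhuber, Gründel and Wietheger [7] subsequently solved SNP Model Checking on structures of size $n$ in time $f(h,k)\cdot n$ for a computable $f$. They leave the growth of $f$ open, pointing out that they have no closed-form upper bound on $f$ and no explicit bound on the size of the obstructions. The experience with vertex integrity [6] and with Courcelle's theorem [11] might suggest a tower of exponentials. We show that the answer is much larger.

**Contributions.** Let $\omega_0=1$ and $\omega_{t+1}=\omega^{\omega_t}$. For $h\ge2$, let $A_h=F_{\omega_{h-1}}$ be the function at level $\omega_{h-1}$ of the fast-growing hierarchy (see Section 2). Our **first contribution** is an explicit upper bound.

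**Theorem 1.** *There is a primitive recursive function $p$ such that $\operatorname{obs}(h,k)\le A_h(p(h+k))$ for all $h\ge2$ and all $k$. Moreover, one algorithm solves SNP Model Checking for sentences of length at most $k$ and structures of treedepth at most $h$ in time $\mathcal O(A_h(p(h+k))\cdot n)$.*

The kernelization in [6] repeatedly takes a class of components that is too small for the Ramsey argument and treats it as part of the deletion set. It terminates because the number of classes is bounded. For treedepth there is no such bound, and resolving one class may create many new ones. We control this process with an ordinal rank that decreases in every round.

Our **second contribution** shows that these ordinals are inherent to the problem. For each $h$, Theorem 1 is optimal up to a primitive recursive change in the argument of $A_h$.

**Theorem 2.** *There is an $\varepsilon>0$ such that the following holds for every $h\ge2$.*

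*(a) $\operatorname{obs}(h,k)\ge A_h(\lfloor k^\varepsilon\rfloor)$ for all sufficiently large $k$.*

*(b) No algorithm solves SNP Model Checking on structures of treedepth at most $h$ in time $A_h(\lfloor k^\varepsilon\rfloor)\cdot n^{\mathcal O(1)}$. In particular, already for $h=2$, none runs in time $f(k)\cdot n^{\mathcal O(1)}$ with $f$ primitive recursive.*

Part (b) is unconditional. It holds even though brute force solves the problem in time $2^{n^{\mathcal O(k)}}$: the large factor is the price of a fixed polynomial in $n$. The main obstacle in the proof is that a universal sentence cannot demand that an element have a successor, while an input of small treedepth cannot supply a long successor relation. We design inputs on which the sentence is forced to construct one.

Our **third contribution** concerns the case where the treedepth grows. We write PA for first-order Peano arithmetic.

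**Theorem 3.** *(a) There is an SNP sentence that, for all sufficiently large $h$, has an obstruction of treedepth at most $h+1$ with at least $A_h(h)$ elements. Unless $\mathsf P=\mathsf{NP}$, this sentence cannot be decided on structures of treedepth $h$ in time $f(h)\cdot n^{\mathcal O(1)}$ for any $f$ that is provably total in PA.*

*(b) The following true statement is not provable in PA: for every $h$ there is a $c$ such that every SNP sentence can be decided in time $\mathcal O(n^c)$ on structures of treedepth at most $h$.*

Thus neither the metatheorem of [7] nor its non-uniform predecessor has a proof in PA.

**Related Work.** Extending homogeneous models of universal sentences goes back to Ramsey [21], and Ramsey arguments were applied to SNP by Kolaitis and Vardi [18]. Further recent uses for vertex integrity appear in [5, 13]. Our Lemma 7 is a form of the extension step in [6, 7]; the new part of Theorem 1 is the ranked refinement that determines where to apply it. Our patterns describe ideals of a well-quasi-order, a viewpoint used for complexity bounds by Lazić and Schmitz [19].

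Frick and Grohe [11] proved that the dependence in Courcelle's theorem is non-elementary unless $\mathsf P=\mathsf{NP}$. We follow their strategy of handling long inputs with very short sentences. Non-elementary lower bounds on minimal models of first-order sentences are given in [3]. Encoding descending ordinals by trees is classical [17], and monotone encodings of ordinals underlie the lower bounds for lossy and nested counter systems and for priority channel systems [4, 15, 24]. Unlike our problem, those problems are not primitive recursive even without a parameter. Finally, the unprovability of well-quasi-ordering theorems is well known [12]. Theorem 3(b) establishes it for an algorithmic consequence of one.

## 2 Preliminaries

We write $[t]=\{1,\dots,t\}$. Structures are finite and relational, all arities are positive, and an input structure interprets just the input symbols of the sentence. The length $|\varphi|$ bounds the number of variables, the number of relation symbols and all arities. A *solution* is an interpretation of $R_1,\dots,R_a$ under which the universal part of $\varphi$ holds.

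**Treedepth.** An *elimination forest* of a structure is a rooted forest on its elements in which every tuple of every relation lies on one root-to-leaf path. The *treedepth* is the least $h$ for which there is an elimination forest with at most $h$ nodes on each such path. A forest of this kind can be computed from the Gaifman graph in time $2^{\mathcal O(h^2)}\cdot n$ [22]. Treedepth at most $2$ means that the Gaifman graph is a star forest.

**Ordinals.** Every ordinal $\alpha<\varepsilon_0=\sup_t\omega_t$ has a unique normal form $\omega^{\eta_1}+\dots+\omega^{\eta_d}$ with $\alpha>\eta_1\ge\dots\ge\eta_d$. We call the summands its *terms*. Ordinals compare lexicographically by their lists of exponents, and the natural sum $\oplus$ merges these lists. The ordinals below $\omega_t$ are closed under $\oplus$ and under multiplication.

The *norm* of $\alpha$ is $\|\alpha\|=d+\sum_j\|\eta_j\|$. It is subadditive for $+$ and $\oplus$. Multiplying by $\omega^\gamma$ from the left increases it by at most $\|\gamma\|$ per term.

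For ordinals in normal form, a limit ordinal $\lambda$ and $x\in\mathbb N$, put
$$(\delta+1)[x]=\delta,\qquad(\delta+\omega^{\eta+1})[x]=\delta+\omega^\eta\cdot(x+1),\qquad(\delta+\omega^\lambda)[x]=\delta+\omega^{\lambda[x]}.$$
For $\alpha>0$, induction on the norm gives $\alpha[x]<\alpha$ and $\|\alpha[x]\|\le(x+1)\|\alpha\|$.

The *Hardy functions* are $H_0(x)=x$, $H_{\alpha+1}(x)=H_\alpha(x+1)$ and $H_\lambda(x)=H_{\lambda[x]}(x)$. The *fast-growing functions* are $F_\alpha=H_{\omega^\alpha}$, so $A_h=H_{\omega_h}$. We use the following standard facts [1, 9, 23].

- **(H1)** Each $H_\alpha$ is strictly increasing, $F_\alpha(x)>x$, and $F_2(x)\ge2^x$.
- **(H2)** $H_{\alpha+\omega^\gamma}(x)=H_\alpha(F_\gamma(x))$ if all exponents of $\alpha$ are at least $\gamma$. Also, $F_{\gamma+1}(x)$ is the $(x+1)$-fold iterate of $F_\gamma$ at $x$.
- **(H3)** If $\beta\le\alpha$ and $\|\beta\|\le x$, then $H_\beta(x)\le H_\alpha(x)$.
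- **(H4)** Every unary primitive recursive function is bounded on the positive integers by some $F_c$ with $c\in\mathbb N$. Every computable function that is provably total in PA is eventually bounded by some $F_\beta$ with $\beta<\varepsilon_0$.

**Datalog.** A *program* is a finite set of rules $B\leftarrow B_1,\dots,B_d$, read as universally quantified implications. The head $B$ is an atom of a *derived* relation. The body consists of atoms, and only atoms of given (non-derived) relations may be negated. The *derived facts* form the least interpretation of the derived relations that satisfies all rules. A fact derived in an induced substructure is also derived in the whole structure.

A word of length $N\ge2$ is viewed as a structure on $\{0,\dots,N-1\}$ with relations $\mathrm{First}$, $\mathrm{Succ}$, $\mathrm{Last}$ and one unary relation per letter.

**Proposition 4** ([14, 20]; see also [2])**.** *Consider a polynomial-time machine, with a given time bound, whose input is a word and a fixed number of positions in it. One can construct a negation-free program with a derived relation that, on every word of length at least $2$, consists exactly of the accepted tuples of positions.*

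The usual formulation permits negated input atoms. On words these can be defined without negation, using the transitive closure of $\mathrm{Succ}$ and the other letters.

## 3 An Explicit Kernel Parameterized by Treedepth

Theorem 1 follows from the next lemma, since an obstruction is not equivalent to any smaller induced substructure.

**Lemma 5.** *There is a primitive recursive $p$ with the following property. Given a sentence $\varphi$ with $|\varphi|\le k$ and a structure $\mathcal R$ of treedepth at most $h$, where $h\ge2$, one can compute a copy $\mathcal R'$ of an induced substructure of $\mathcal R$ with at most $A_h(p(h+k))$ elements such that $\mathcal R'\models\varphi$ if and only if $\mathcal R\models\varphi$. Computing $\mathcal R'$ and deciding $\mathcal R'\models\varphi$ takes time $\mathcal O(A_h(p(h+k))\cdot n)$.*

Fix $\varphi$, $h$ and $k$ for this section. We first encode structures by trees. Take an elimination forest and add a dummy root at depth $0$. The *label* of a node at depth $j$ records $j$ and all atoms that hold on its root path, with each element named by its depth. There are at most $\Lambda=2^{kh^k}$ labels per depth. To make the labels independent of each other, a node records only the atoms that involve it.

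Every tree $T$ of depth at most $h$ with such labels then describes a structure $\mathcal R(T)$ on its non-root nodes. We write $S\le T$ if there is an injection from $S$ to $T$ that preserves the root, parents and labels. In that case $\mathcal R(S)$ is isomorphic to an induced substructure of $\mathcal R(T)$. We also use $\le$ for subtrees rooted at a common positive depth. By a *child* of a tree we mean the subtree rooted at a child of its root.

**Definition 6.** A *pattern* is a labeled tree in which each non-root node is either *starred* or *plain*. Its *expansion* $\pi\langle t\rangle$ has the same root label as $\pi$. The children of $\pi\langle t\rangle$ are $t$ copies of $\sigma\langle t\rangle$ for each starred child $\sigma$ of $\pi$, and one copy for each plain child $\sigma$.

A tree $T$ *matches* $\pi$ if their root labels agree and each child of $T$ can be assigned to a child of $\pi$ that it matches, such that each plain child of $\pi$ receives exactly one child of $T$.

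If $T$ matches $\pi$, then $T\le\pi\langle|T|\rangle$. We say that an integer $x$ *bounds* $\pi$ if it is at least $|\pi|$, $h$, $k$ and the total number of labels. The following lemma is the Ramsey pruning step. We postpone its proof to Section 3.1.

**Lemma 7.** *There is a primitive recursive $\tau$ such that the following holds for every pattern $\pi$ rooted at depth $0$ and bounded by $x$. If $\mathcal R(\pi\langle\tau(x)\rangle)\models\varphi$, then $\mathcal R(\pi\langle t\rangle)\models\varphi$ for all $t$.*

We therefore seek a pattern that $T$ matches and whose expansion $\pi\langle\tau(x)\rangle$ is contained in $T$. Whenever the second condition fails, we will move to a pattern that may be larger but has smaller rank.

**Definition 8.** A pattern rooted at depth $h$ has *rank* $0$. A pattern $\pi$ rooted at depth $j<h$ has rank
$$\rho(\pi)=\omega_{h-j-1}\cdot\Big(\bigoplus_{\sigma\text{ starred child}}\omega^{\rho(\sigma)}\Big)+\bigoplus_{\sigma\text{ plain child}}\rho(\sigma).$$

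Downward induction on $j$ gives $\rho(\pi)<\omega_{h-j}$: the first natural sum is below $\omega_{h-j}$, and the second is below $\omega_{h-j-1}$. Consequently, any decrease of the first sum decreases the rank, whatever happens to the second. Each child $\sigma$ contributes at most $\|\rho(\sigma)\|+h$ to the norm, so $\|\rho(\pi)\|\le h|\pi|$.

**Lemma 9.** *There is a primitive recursive $g$ with the following property. Suppose that $x$ bounds $\pi$, that $T$ matches $\pi$, and that $t\ge1$. Then $\pi\langle t\rangle\le T$, or $T$ matches a pattern $\pi'$ with $\rho(\pi')<\rho(\pi)$ and $|\pi'|\le g(x+t)$. Given the matching to $\pi$, we can establish the first outcome or compute $\pi'$ and a matching to it in time $g(x+t)\cdot|T|$.*

*Proof.* We use downward induction on the depth of the root. At depth $h$ we have $\pi\langle t\rangle=T$. Otherwise, call a child $S$ of $T$ *full* if $\sigma\langle t\rangle\le S$, where $\sigma$ is the child of $\pi$ to which $S$ is assigned. If each plain child of $\pi$ receives a full child and each starred child receives at least $t$ full children, then $\pi\langle t\rangle\le T$. So if $\pi\langle t\rangle\not\le T$, one of two cases applies.

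*Case 1: a plain child $\sigma$ receives a child $S$ that is not full.* By induction, $S$ matches a pattern $\sigma'$ of smaller rank. Replace $\sigma$ by a plain copy of $\sigma'$. This decreases the second sum in Definition 8 and preserves the first.

*Case 2: a starred child $\sigma$ receives fewer than $t$ full children.* Remove $\sigma$, and add one plain copy of $\sigma$ for each of these full children. By induction, each other child assigned to $\sigma$ matches a pattern $\sigma'$ with $\rho(\sigma')<\rho(\sigma)$. Add one starred copy of each distinct $\sigma'$ obtained in this way. Then $T$ matches the resulting pattern. In the first sum, $\omega^{\rho(\sigma)}$ has been replaced by finitely many smaller powers of $\omega$, so the rank decreases.

For the size, let $y=x+t$ and suppose that the patterns supplied by induction have at most $b$ nodes. There are at most $(8y)^b$ such patterns, and hence $|\pi'|\le y+y^2+b(8y)^b$. Iterating this bound $h\le y$ times gives a primitive recursive function of $y$.

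For the running time, compute bottom-up, for each node $v$ of $T$, which subtrees of $\pi\langle t\rangle$ embed into the subtree at $v$. This set depends only on the label of $v$ and on how many children have each such set, counted up to $|\pi\langle t\rangle|$. The construction above can then be carried out one level at a time, with primitive recursive cost in $y$ per node of $T$. ∎

*Proof of Lemma 5.* Let $T$ encode $\mathcal R$. By (H4), there is an absolute constant $c$ such that $F=F_c$ has the following property. For all $x\ge1$, the value $F(x)$ is at least $x^3$ and at least $g(x+\tau(x))$. Moreover, for every $\pi$ bounded by $x$, it bounds both $|\pi\langle\tau(x)\rangle|$ and the time needed to decide $\mathcal R(\pi\langle\tau(x)\rangle)\models\varphi$ by brute force. Put
$$x_0=(\Lambda+1)^h+h+k+c+2,\qquad x_{i+1}=F(x_i).$$
We take $c$ large enough that $T$ is computed in time $\mathcal O(x_1n)$.

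Let $\pi_0$ be the pattern in which every node at depth $j<h$ has one starred child for each label of depth $j+1$. Then $T$ matches $\pi_0$, and $x_0$ bounds $\pi_0$. In round $i$, apply Lemma 9 to $\pi_i$ with $x=x_i$ and $t=\tau(x_i)$. Either we stop with $\pi_i\langle\tau(x_i)\rangle\le T$, or we obtain a pattern $\pi_{i+1}$ of smaller rank that is bounded by $x_{i+1}$. As ranks decrease, we stop in some round $m$.

Output $\mathcal R'=\mathcal R(\pi_m\langle\tau(x_m)\rangle)$. If $\mathcal R\models\varphi$, then $\mathcal R'\models\varphi$ because $\mathcal R'$ is a copy of an induced substructure. The converse follows from Lemma 7 and $T\le\pi_m\langle|T|\rangle$. The kernel has at most $x_{m+1}$ elements, and the total time, including the brute-force test, is $\mathcal O(x_{m+1}n)$.

It remains to bound $x_{m+1}$. Let $\beta_i=\omega^c\cdot\rho(\pi_i)$. Since $h\ge2$, we have $\beta_0<\omega_h$. For $i<m$ we have $\beta_{i+1}+\omega^c\le\beta_i$ and
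$$\|\beta_{i+1}+\omega^c\|\le(c+1)(hx_{i+1}+1)\le x_{i+1}^3\le x_{i+2}.$$
By (H2) and (H3),
$$H_{\beta_{i+1}}(x_{i+3})=H_{\beta_{i+1}+\omega^c}(x_{i+2})\le H_{\beta_i}(x_{i+2}).$$
Chaining these inequalities and using $\|\beta_0\|\le x_2$ yields
$$x_{m+2}\le H_{\beta_m}(x_{m+2})\le H_{\beta_0}(x_2)\le A_h(x_2).$$
Finally, $x_2$ is bounded by a primitive recursive function of $h+k$. ∎

For bounded vertex integrity, one may start with a pattern that has a single star for each type of component. Each round then removes one star and creates none, which recovers the procedure of [6] and a primitive recursive bound.

### 3.1 Proof of Lemma 7

A node of $\pi\langle t\rangle$ is a node $v$ of $\pi$ together with an *index* from $[t]$ for each starred node on the path from the root to $v$, inclusive. Thus each node uses at most $h$ indices. For $I\subseteq[t]$, let $\pi\langle I\rangle$ be the subtree formed by the nodes whose indices all lie in $I$. If $|I|=|I'|$, the increasing bijection $I\to I'$ induces an isomorphism $\pi\langle I\rangle\to\pi\langle I'\rangle$, which we call a *shift*.

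Let $q=hk$ and fix a solution for $\mathcal R(\pi\langle\tau(x)\rangle)$. Color each $q$-element set $I\subseteq[\tau(x)]$ by the restriction of the solution to $\pi\langle I\rangle$, shifted to $\pi\langle q\rangle$. There are at most $2^{k(xq^h)^k}$ colors. By Ramsey's theorem [21], we can choose a primitive recursive $\tau$ so that there are $2q$ indices all of whose $q$-element subsets have the same color. Restrict the solution to these indices and rename them $1,\dots,2q$. We call the result the *guide*.

For $I,I'\subseteq[q]$ of equal size, the shift from $\pi\langle I\rangle$ to $\pi\langle I'\rangle$ preserves the guide. Indeed, adding the same $q-|I|$ elements of $\{q+1,\dots,2q\}$ to both sets gives two $q$-element sets of the same color, and the shift between those extends the given one.

We now define a solution for $\mathcal R(\pi\langle t\rangle)$, for any $t$. Let $\bar z$ be a tuple of elements whose indices form a set $I$. If $|I|\le q$, put $\bar z$ into $R_j$ exactly when its shift to $[|I|]$ belongs to $R_j$ in the guide. If $|I|>q$, omit it.

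Consider an assignment to the universal variables of $\varphi$. Its indices form a set $I$ of size at most $q$; let $\mu$ be the shift to $[|I|]$. It preserves equality and the input relations. Let $\bar z$ be a tuple of assigned elements, with index set $I'\subseteq I$. The tuple that defined whether $\bar z\in R_j$ is mapped to $\mu(\bar z)$ by the shift from $[|I'|]$ to $\mu(I')$. Both sets lie in $[q]$, so this shift preserves the guide. Hence $\mu$ preserves the truth value of every atom of $\psi$. Since the guide is a solution, the assignment satisfies $\psi$. ∎

## 4 Simulating Computations on Structures of Small Treedepth

In this section, we show how a short sentence can run a computation on a very long input. We begin with the two ideas behind the construction.

**Rulers.** A sentence can guess a linear order $\prec$ and require closure under the rules of a program. Call a set of elements a *ruler* once the program has derived its successor relation. With a ruler of length $N$, the program can count along $\prec$-chains up to $N^2$. Suppose that another set is known to have exactly $N^2$ elements. An element with at least $b$ elements before it and at least $N^2-1-b$ after it must be in position $b$. So that set becomes a ruler too.

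**Finding the Next Ruler.** The program can only verify lower bounds, and a set with more than $N^2$ elements would produce wrong positions. We therefore attach to each set a tree encoding an ordinal, with larger sets receiving smaller ordinals. A lower bound on the size together with a lower bound on the ordinal then singles out the next set. The process lasts as long as the ordinals keep descending.

### 4.1 Encoding Descending Sequences

A *seed* is a pair $(h,s)$ with $h\ge2$ and $s\ge1$. Its sequence is defined by
$$\alpha_0=\omega_h[s],\qquad N_0=4\big((h+s)^2+h\big)+2,\qquad\alpha_{i+1}=\alpha_i[N_i],\qquad N_{i+1}=N_i^2,$$
and ends when $\alpha_i=0$. Note that $\alpha_0$ is a tower of $h-1$ symbols $\omega$ with $s+1$ on top.

**Lemma 10.** *(i) $\|\alpha_i\|<N_i$. (ii) Given only $N_i$, one can compute $\alpha_i$ in time polynomial in $N_i$. (iii) The sequence ends, and its last $N_i$ is at least $A_h(s)$.*

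*Proof.* For (i), we have $\|\alpha_0\|=h+s<N_0$ and, inductively, $\|\alpha_{i+1}\|\le(N_i+1)(N_i-1)$. For (ii), $N_0\equiv2\pmod4$ is not a square, so repeated square roots recover $i$ and $N_0$. The number $N_0$ determines the seed, and by (i) the sequence can be generated up to index $i$ in polynomial time. For (iii), the ordinals decrease, and $H_{\alpha_i}(N_i)\le H_{\alpha_{i+1}}(N_{i+1})$ by the definition of the Hardy functions and (H1). So the last $N_i$ is at least $H_{\alpha_0}(N_0)\ge H_{\alpha_0}(s)=A_h(s)$. ∎

The *tree of* $\alpha=\omega^{\eta_1}+\dots+\omega^{\eta_d}$ consists of a root of *value* $\alpha$ whose children are the trees of $\eta_1,\dots,\eta_d$. It has $\|\alpha\|+1$ nodes, and depth at most $h$ if $\alpha<\omega_h$.

**Definition 11.** Take a seed $(h,s)$, an index $m\ge1$ for which $N_m$ is defined, and a binary word $w$ with $|w|\le N_m$. The structure $\mathcal S(h,s,m,w)$ consists of the following parts.

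1. For $0\le i\le m$, the tree of $\alpha_i$, with root $r_i$ and with its edges stored in a relation $\mathrm{Child}$.
2. For $0\le i\le m$, a set of $N_i$ further elements $x$ with $\mathrm{Tick}(r_i,x)$, called the *ticks* of $r_i$.
3. A directed path $\mathrm{Next}$ through the ticks of $r_0$, with its ends marked $\mathrm{Min}$ and $\mathrm{Max}$.
4. For $0\le j<N_m$, a star with center $z_j$. It has $j$ leaves $y$ with $\mathrm{Left}(z_j,y)$ and $N_m-1-j$ other leaves $y$ with $\mathrm{Right}(z_j,y)$. The center is marked $\mathrm{Sym}_\sigma$, where $\sigma$ is the letter in position $j$ after padding $w$ with blanks to length $N_m$.

This structure is computable in time polynomial in $N_m$. A path on $N_0$ vertices has treedepth at most $1+\log_2N_0$, so the structure has treedepth at most $\max(h+1,\,2+\log_2N_0)$. We write $\operatorname{val}(v)$ for the value of a tree node, and set $\operatorname{val}(v)=0$ for all other elements.

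### 4.2 Using Rulers to Construct the Sentence

Call a language $L$ *verifiable* if there is a polynomial-time machine $V$ such that $w\in L$ if and only if $V$ accepts $(w,u)$ for some $u\in\{0,1\}^{|w|}$. SAT and all languages in $\mathsf P$ are verifiable.

**Lemma 12.** *For every verifiable $L$ there is an SNP sentence $\varphi_L$ such that, for every $\mathcal S=\mathcal S(h,s,m,w)$:*

*(i) $\mathcal S\models\varphi_L$ if and only if $w\in L$;*

*(ii) every induced substructure of $\mathcal S$ that violates $\varphi_L$ has at least $N_m$ elements.*

*Proof.* We describe a program whose given relations are those of $\mathcal S$, a strict linear order $\prec$ and a unary relation $X$. Number the ticks of each root starting from $0$, following $\mathrm{Next}$ for $r_0$ and $\prec$ for the other roots. The program will derive *ruler facts* $\mathrm{First}(r,x)$, $\mathrm{Succ}(r,x,y)$ and $\mathrm{Last}(r,x)$ that describe these numberings. We use two abbreviations.

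**Tests.** To *localize* a program from Proposition 4, give each of its relations an additional argument $r$ and guard each original variable $x$ by $\mathrm{Tick}(r,x)$. It then runs on the ruler facts of $r$. As it is negation-free, it derives only correct outputs when its input facts are correct, and all correct outputs when they are also complete.

At a root with $N$ ticks, we read a tick as a number below $N$ and a pair of ticks as a number below $N^2$. The letters $a,b,c$ and their primed versions denote such pairs. For a condition $Q$ on these numbers and $N$ that is decidable in time polynomial in $N$, the *test* $[Q]_r$ is the output atom of the localized program for $Q$.

Tests can refer to the next ordinal. For $N=N_i$, consider the smallest set that contains $0$ and $\alpha_{i+1}$, and that contains $\delta$ and $\eta$ whenever it contains an ordinal with normal form $\delta+\omega^\eta$. By induction on the norm, it has at most $\|\alpha_{i+1}\|+1\le N^2$ members. List them as $\gamma_0<\gamma_1<\cdots$, and write $\gamma_{\max}=\alpha_{i+1}$. By Lemma 10(ii), the list is computable from $N$ in time polynomial in $N$. A condition that mentions an undefined entry is false.

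**Counting.** Let $D(\bar y,z)$ be a conjunction of atoms. We write $\#_r\{z:D\}\ge c$ for an atom $\mathrm{Cnt}(r,c,\bar y)$, where $\mathrm{Cnt}$ and $\mathrm{Ch}$ are fresh relations with the rules
$$\begin{aligned}
\mathrm{Ch}(r,c,\bar y,z)&\leftarrow[c=1]_r,\ D(\bar y,z),\\
\mathrm{Ch}(r,c',\bar y,z')&\leftarrow[c'=c+1]_r,\ \mathrm{Ch}(r,c,\bar y,z),\ z\prec z',\ D(\bar y,z'),\\
\mathrm{Cnt}(r,c,\bar y)&\leftarrow\mathrm{Ch}(r,c,\bar y,z),\\
\mathrm{Cnt}(r,c,\bar y)&\leftarrow[c=0]_r.
\end{aligned}$$
If the ruler facts of $r$ are correct, a derivation of $\mathrm{Cnt}(r,c,\bar y)$ exhibits $c$ distinct elements $z$ for which $D$ has been established. If they are also complete, any $c$ such elements yield a derivation.

**The Rules.** The first ruler is read from the input:

- **(R0)** $\mathrm{First}(r,x)\leftarrow\mathrm{Tick}(r,x),\mathrm{Min}(x)$;
  $\ \mathrm{Last}(r,x)\leftarrow\mathrm{Tick}(r,x),\mathrm{Max}(x)$;
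  $\ \mathrm{Succ}(r,x,y)\leftarrow\mathrm{Tick}(r,x),\mathrm{Next}(x,y)$.

The fact $\mathrm{Ge}(r,a,v)$ is intended to mean $\operatorname{val}(v)\ge\gamma_a$, where $\gamma_a$ refers to the list of $r$:

- **(R1)** $\mathrm{Ge}(r,a,v)\leftarrow[\gamma_a=0]_r$.
- **(R2)** $\mathrm{Ge}(r,a,v)\leftarrow[a\le b]_r,\ \mathrm{Ge}(r,b,v)$.
- **(R3)** $\mathrm{Ge}(r,a,v)\leftarrow[\gamma_a\text{ has normal form }\gamma_{a'}+\omega^{\gamma_b}\text{ and has }c\text{ terms}]_r$, $\ \mathrm{Ge}(r,a',v)$, $\ \#_r\{z:\mathrm{Child}(v,z),\mathrm{Ge}(r,b,z)\}\ge c$.

The fact $\mathrm{Pos}(r_i,b,r',x)$ is intended to mean that $r'=r_{i+1}$ and that $x$ is its tick number $b$:

- **(R4)** $\mathrm{Pos}(r,b,r',x)\leftarrow[\gamma_a=\gamma_{\max}\text{ and }b+c=N^2-1]_r$, $\ \mathrm{Ge}(r,a,r')$, $\ \mathrm{Tick}(r',x)$, $\ \#_r\{y:\mathrm{Tick}(r',y),y\prec x\}\ge b$, $\ \#_r\{y:\mathrm{Tick}(r',y),x\prec y\}\ge c$.
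- **(R5)** $\mathrm{First}(r',x)\leftarrow[b=0]_r,\mathrm{Pos}(r,b,r',x)$;
  $\ \mathrm{Last}(r',x)\leftarrow[b=N^2-1]_r,\mathrm{Pos}(r,b,r',x)$;
  $\ \mathrm{Succ}(r',x,x')\leftarrow[b'=b+1]_r,\mathrm{Pos}(r,b,r',x),\mathrm{Pos}(r,b',r',x')$.

We mark the last root $r_m$ of $\mathcal S$, and no other element, with a unary input relation $\mathrm{End}$. The padded word and the bits given by $X$ are copied onto its ticks:

- **(R6)** $\mathrm{Letter}_{\sigma,1}(r,x)\leftarrow\mathrm{End}(r)$, $\ X(x)$, $\ \mathrm{Sym}_\sigma(z)$, $\ [x=b\text{ and }b+c=N-1]_r$, $\ \#_r\{y:\mathrm{Left}(z,y)\}\ge b$, $\ \#_r\{y:\mathrm{Right}(z,y)\}\ge c$. The rule for $\mathrm{Letter}_{\sigma,0}$ has $\neg X(x)$ in place of $X(x)$.

Finally, we add a localized program that reads these letters and derives $\mathrm{Reject}(r)$ if $V$ rejects $(w,u)$, where $u$ consists of the first $|w|$ bits given by $X$.

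The sentence $\varphi_L$ existentially quantifies $\prec$, $X$ and all derived relations. Its universal part says that $\prec$ is a strict linear order, that all rules hold, and that
$$\neg\big(\mathrm{End}(r)\wedge\mathrm{Last}(r,x)\wedge\mathrm{Reject}(r)\big).\tag{$*$}$$
Every interpretation that satisfies the rules contains the derived facts. Hence $\varphi_L$ holds exactly when, for some $\prec$ and $X$, the derived facts satisfy $(*)$. Fix arbitrary $\prec$ and $X$ on $\mathcal S$.

**Claim 13.** *All derived ruler, $\mathrm{Ge}$, $\mathrm{Pos}$ and $\mathrm{Letter}$ facts are correct.*

*Proof of the claim.* We use induction on the derivation. By the induction hypothesis, the tests and counting atoms in the body of the rule being applied are correct. This settles (R0), (R1), (R2) and (R5).

For (R3), write $\gamma_a=\omega^{\eta_1}+\dots+\omega^{\eta_c}$, and let $\xi_1\ge\xi_2\ge\cdots$ be the values of the children of $v$. The counting atom shows that $\xi_c$ exists and that $\xi_c\ge\eta_c$. If $\xi_j=\eta_j$ for all $j<c$, this gives $\operatorname{val}(v)\ge\gamma_a$. Otherwise, $\operatorname{val}(v)\ge\gamma_{a'}$ forces $\xi_j>\eta_j$ at the first difference, and again $\operatorname{val}(v)\ge\gamma_a$.

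For (R4), let $r=r_i$ and $r'=r_j$. The counting atoms give $N_j\ge b+c+1=N_{i+1}$, so $j\ge i+1$. The atom $\mathrm{Ge}(r,a,r')$ gives $\alpha_j\ge\alpha_{i+1}$, so $j\le i+1$. Thus $j=i+1$, both counts are exact, and $x$ has number $b$.

For (R6), we have $r=r_m$ and $z=z_j$ for some $j$. The counts give $j\ge b$ and $N_m-1-j\ge N_m-1-b$. Hence $j=b$. ◁

**Claim 14.** *All correct ruler facts of $r_0,\dots,r_m$ and all correct $\mathrm{Letter}$ facts of $r_m$ are derived.*

*Proof of the claim.* Rule (R0) yields the ruler of $r_0$. Suppose that the ruler of $r_i$ is complete, where $i<m$. We show bottom-up that, for every node $v$ in the tree of $\alpha_{i+1}$, the fact $\mathrm{Ge}(r_i,a,v)$ with $\gamma_a=\operatorname{val}(v)$ is derived.

Let the children $v_1,\dots,v_d$ of $v$ have values $\eta_1\ge\dots\ge\eta_d$. These values and the partial sums $\delta_j=\omega^{\eta_1}+\dots+\omega^{\eta_j}$ all occur in the list of $r_i$. Rule (R1) certifies $\operatorname{val}(v)\ge\delta_0=0$. By induction and (R2), each of $v_1,\dots,v_j$ is certified to have value at least $\eta_j$. Since $j\le\|\alpha_{i+1}\|<N_i^2$, rule (R3) takes us from $\delta_{j-1}$ to $\delta_j$. After $d$ steps we reach $\operatorname{val}(v)$.

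In particular, this applies to $v=r_{i+1}$. Rule (R4) now derives the position of every tick of $r_{i+1}$, and (R5) completes its ruler. Once the ruler of $r_m$ is complete, (R6) derives all letters. ◁

By the two claims and Proposition 4, the derived facts violate $(*)$ exactly when $V$ rejects $(w,u)$. Every $u\in\{0,1\}^{|w|}$ arises from some $X$, which proves (i).

For (ii), let $\mathcal S'$ be an induced substructure that violates $\varphi_L$, and restrict $\prec$ and $X$ to it. Some fact $\mathrm{Last}(r_m,x)$ is derived in $\mathcal S'$. As $m\ge1$, its derivation applies (R4) with $r'=r_m$. This is also a derivation in $\mathcal S$, so Claim 13 gives $b+c+1=N_m$. The two counting atoms exhibit $b$ ticks before $x$ and $c$ ticks after it, all of which lie in $\mathcal S'$. ∎

## 5 Lower Bounds on the Parameter Dependence

To match Theorem 1 for each $h$, we must remove the path $\mathrm{Next}$ and the lowest level of the trees. We move both into the sentence.

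**Lemma 15.** *There is an absolute constant $C$ such that Lemma 12 also holds with structures $\mathcal S^\flat(h,s,m,w)$ of treedepth at most $h$ and sentences $\varphi_{L,h,s}$. The structures do not depend on $L$ and are computable in time polynomial in $N_m$. For fixed $L$, the sentences have length $\mathcal O((h+s)^C)$ and are computable within the same bound.*

*Proof.* Delete the relation $\mathrm{Next}$ and mark tick number $j$ of $r_0$ with a new unary relation $D_j$. Make $\mathrm{Next}$ a derived relation, with the rules $\mathrm{Next}(x,y)\leftarrow D_j(x),D_{j+1}(y)$ for $0\le j<N_0-1$.

All exponents of an ordinal $\alpha\le\omega^\gamma$ are at most $\gamma$. Since $\alpha_i\le\alpha_0$, every node at depth $h-1$ in the tree of $\alpha_i$ thus has a finite value $j\le s+1$. Delete its children and mark it with a new unary relation $C_j$. For each $0\le j\le s+1$, add the rule
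$$\mathrm{Ge}(r,a,v)\leftarrow C_j(v),\ \mathrm{First}(r,x_0),\ \mathrm{Succ}(r,x_0,x_1),\dots,\mathrm{Succ}(r,x_{j-1},x_j),\ [\gamma_a=x_j]_r.$$

All remaining nodes keep their values. The new rules are correct, and (R3) does not apply to a node without children, so Claim 13 still holds. As $s+1<N_0$, the new rules supply the base case at depth $h-1$ in Claim 14. The rest of the proof is unchanged.

The Gaifman graph is now a rooted forest with at most $h$ nodes on each root-to-leaf path; for the ticks and stars, this uses $h\ge2$. The added rules do not depend on $L$ and have total length polynomial in $h+s$. ∎

We say that a seed *accommodates* $\ell$ if its sequence has a term $N_m\ge\ell$ with $m\ge1$. For the least such $m$ we have $N_m\le\max(\ell,N_0)^2$. Hence, in time polynomial in $h+s+\ell$, we can test this property and construct $\mathcal S$ or $\mathcal S^\flat$ for a word of length $\ell$. By Lemma 10(iii), a seed that does not accommodate $\ell$ satisfies $A_h(s)<\ell$.

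*Proof of Theorem 2.* Put $\varepsilon=1/(C+2)$ and fix $h$. For each fixed $L$ and all sufficiently large $s$, we have $|\varphi_{L,h,s}|\le s^{C+1}$.

(a) Take $L=\emptyset$, $s=\lfloor k^\varepsilon\rfloor$, the empty word $w$, and the last index $m$ in the sequence of $(h,s)$. For large $k$, the sentence $\varphi_{L,h,s}$ has length at most $k$. The structure $\mathcal S^\flat(h,s,m,w)$ violates it and so contains an obstruction. This obstruction has treedepth at most $h$ and, by Lemma 15, at least $N_m\ge A_h(s)$ elements.

(b) Suppose that such an algorithm exists, and let $L\in\mathsf P$. Given a word $w$ of length $\ell\ge1$, find the least $s$ for which $(h,s)$ accommodates $\ell$; clearly $s\le\ell$. Take the least suitable $m$, and run the algorithm on $\varphi_{L,h,s}$ and $\mathcal S^\flat(h,s,m,w)$. This decides whether $w\in L$.

Each seed has a finite sequence, so $s$ tends to infinity with $\ell$. For large $\ell$, the minimality of $s$ gives
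$$A_h\big(\lfloor|\varphi_{L,h,s}|^\varepsilon\rfloor\big)\le A_h(s-1)<\ell.$$
We have therefore decided $L$ in time $\mathcal O(\ell^e)$, where the exponent $e$ does not depend on $L$. This puts all of $\mathsf P$ into $\mathsf{DTIME}(\ell^e)$, contradicting the time hierarchy theorem [16].

Finally, let $f$ be primitive recursive, so that $f\le F_c$ for some $c\ge2$. For large $k$ and $x=\lfloor k^\varepsilon\rfloor$, facts (H1)–(H3) give
$$f(k)\le F_c(F_c(x))\le F_{c+1}(x)\le A_2(x).$$
So the case $h=2$ excludes every primitive recursive dependence. ∎

*Proof of Theorem 3.* By (H1)–(H3), for every $\beta<\varepsilon_0$ and all sufficiently large $h$,
$$F_\beta(h+2)\le F_{\beta+1}(h)\le A_h(h).\tag{$\dagger$}$$

(a) We use $\varphi_{\mathrm{SAT}}$ from Lemma 12 and the seeds $(h,h)$. For all $h$ from some constant $h_0$ on, we have $2+\log_2N_0\le h+1$, so the structures have treedepth at most $h+1$. Taking a fixed word outside SAT and the last index $m$ yields an obstruction with at least $A_h(h)$ elements.

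Suppose that $\varphi_{\mathrm{SAT}}$ can be decided in time $f(h)\cdot n^{\mathcal O(1)}$ with $f$ provably total. By (H4), $f$ is eventually bounded by some $F_\beta$. Given a SAT instance $w$ of length $\ell$, find the least $h\ge h_0$ for which $(h,h)$ accommodates $\ell$, and construct the corresponding structure in polynomial time. For large $\ell$, the minimality of $h$ and $(\dagger)$ give
$$F_\beta(h+1)\le A_{h-1}(h-1)<\ell.$$
The assumed algorithm therefore decides SAT in polynomial time.

(b) The statement is true by Theorem 1. Observe that Lemma 10(i)–(ii) and Lemma 12 do not use the well-foundedness of $\varepsilon_0$. They use only ordinary induction on indices, finite trees and finite derivations, together with the explicit machine simulation of Proposition 4. They are thus theorems of PA, as is the time hierarchy theorem.

We now argue in PA, assuming the statement. Suppose that the sequence of some seed $(h,h)$ never ends. Then this seed accommodates every length, and all its structures have treedepth at most $\max(h+1,\,2+\log_2N_0)$. Let $c$ be the exponent that the statement provides for this treedepth. For every $L\in\mathsf P$, we can decide $w\in L$ by constructing $\mathcal S(h,h,m,w)$ for the least suitable $m$ and deciding $\varphi_L$ on it in time $\mathcal O(n^c)$. This takes time $\mathcal O(|w|^e)$ with $e$ independent of $L$, contradicting the time hierarchy theorem. So the sequence of every seed $(h,h)$ ends.

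If PA proved the statement, it would therefore prove the totality of the computable function that maps $h$ to the last $N_i$ in the sequence of $(h,h)$. By Lemma 10(iii), this function is at least $A_h(h)$. This contradicts (H4) and $(\dagger)$. ∎

## 6 Concluding Remarks

Theorems 1 and 2 locate the parameter dependence of SNP Model Checking in the fast-growing hierarchy for every treedepth $h\ge2$. On this scale, iterated Ramsey pruning is optimal among all fixed-parameter algorithms.

Our lower bounds use sentences designed for the purpose and do not apply to individual problems such as stack number, queue number or twin-width. They do show that a primitive recursive dependence on treedepth for those problems would require an argument that uses more than definability in SNP. A natural next case is that of sentences which guess only a linear order and unary relations, since our rulers rely on relations of higher arity.
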